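# Hermite–Poulain and Pólya–Schur theorems for polynomials of mesh at least one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brändén, Krasikov and Shapiro determined the finite-order, unit-step, constant-coefficient difference operators that preserve real-rooted polynomials of mesh at least one. We remove all three restrictions by classifying the preservers of the form $\sum_{j=0}^m x^j\phi_j(d/dx)$, where the $\phi_j$ are arbitrary formal power series. We also settle their conjecture on discrete multiplier sequences. It is true for sequences with infinitely many nonzero terms, and it fails for some finitely supported sequences.

## 1. Introduction

Let $\mathcal M$ be the set of real polynomials whose zeros are real, simple and at mutual distance at least $1$. We include all constants, also $0$. Let $\mathcal M^+\subset\mathcal M$ consist of $0$ and the members without negative zeros. By Hurwitz's theorem, both sets are closed under limits of bounded degree. Put $(x)_n=x(x-1)\cdots(x-n+1)$ and
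$$\partial=\frac d{dx},\qquad Sp(x)=p(x-1),\qquad \Delta=1-S,\qquad \nabla=S^{-1}-1 .$$

A real sequence $(\alpha_k)_{k\ge0}$ is a *multiplier sequence* if $x^k\mapsto\alpha_kx^k$ preserves real-rootedness. It is a *discrete multiplier sequence* if $(x)_k\mapsto\alpha_k(x)_k$ preserves $\mathcal M^+$.

### Previous results

Brändén, Krasikov and Shapiro [2] studied which operators
$$Tp(x)=q_0(x)p(x)+q_1(x)p(x-1)+\dots+q_k(x)p(x-k),\qquad q_j\in\mathbb R[x],\tag{1}$$
preserve $\mathcal M$. Their main theorem treats constant coefficients.

**Theorem A** [2]. *For a nonzero real polynomial $Q$, the operator $Q(S)$ preserves $\mathcal M$ if and only if all zeros of $Q$ are real and nonnegative.*

Leake and Ryder [6], building on Lamprecht [5], proved a finite-degree version conjectured in [2]: $Q(S)$ preserves the members of $\mathcal M$ of degree at most $n$ if and only if $Q(S)(x)_n\in\mathcal M$. This gives one test in each degree for a translation-invariant operator. It does not identify the operators that pass all the tests, and it does not cover variable coefficients. Katkova, Tyaglov and Vishnyakova [4] proved Hermite–Poulain theorems in a different setting, where the step is orthogonal to the line containing the zeros.

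For diagonal operators the following is known.

**Theorem B** [2]. *Every discrete multiplier sequence is a multiplier sequence, and its nonzero terms have the same sign. If infinitely many of its terms are positive, it is nondecreasing.*

It is also shown in [2] that $(\varphi(k))_{k\geq 0}$ is a discrete multiplier sequence when $\varphi$ is a locally uniform limit of real polynomials with only negative zeros. The authors proposed the following characterization. To my knowledge it has remained open.

**Conjecture** [2]. *A sequence with at least three nonzero terms, one of them positive, is a discrete multiplier sequence if and only if it is a multiplier sequence with $0\le\alpha_1\le\alpha_2\le\cdots$.*

### New results

Call a finite, positive, compactly supported measure $\mu$ on $\mathbb R$ *admissible* if its restriction to $\mathbb R\setminus[0,1]$ has the form $\sum_i u_i(u_i-1)\delta_{u_i}$. The list $(u_i)$ may be empty, finite or countable, and may have repetitions. The zero measure is allowed. For $c\in\mathbb R$, define the formal power series $g=g_{c,\mu}$ by
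$$g(0)=1,\qquad -(1-t)\frac{g'(t)}{g(t)}=c+\int\frac{t}{1-ut}\,d\mu(u).\tag{2}$$

**Theorem 1.** *Let $T=\sum_{j=0}^m x^j\phi_j(\partial)$, where $\phi_j\in\mathbb R[[s]]$ and $\phi_m\ne0$. The following are equivalent.*

(a) *$T$ preserves $\mathcal M$.*

(b) *$T[(x-a)_n]\in\mathcal M$ for all $a\in\mathbb R$ and $n\ge0$.*

(c) *$m=0$, the series $\phi_0$ is the Taylor series of a function holomorphic in the strip $|\operatorname{Im}s|<\pi$, and $\tau\mapsto|\phi_0(\sigma+i\tau)|$ is nondecreasing on $[0,\pi)$ for every real $\sigma$.*

(d) *$m=0$ and $T=C\Delta^k g_{c,\mu}(\Delta)$ for some real $C\neq0$ and $c$, an integer $k\ge0$ and an admissible $\mu$.*

(e) *$m=0$ and $T$ is a limit, coefficientwise in $\partial$, of finite products of real constants, real translations, and the operators $1-\lambda S$ and $(1+\lambda S)^{-\gamma}$ with $\lambda,\gamma>0$.*

The theorem covers every translation-invariant operator on $\mathbb R[x]$. It also covers every finite differential-difference operator with polynomial coefficients and arbitrary steps. Together with Theorem A, it solves the problem for the whole class (1).

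**Corollary.** *A nonzero operator (1) preserves $\mathcal M$ if and only if all $q_j$ are constant and $\sum q_jt^j$ has only real nonnegative zeros.*

Condition (c) is the discrete counterpart of the Pólya–Benz theorem [1], which says that $\phi(\partial)$ preserves real-rootedness exactly when $\phi$ is in the Laguerre–Pólya class. In our setting the symbol need not be entire. For example, the maps sending $x^n$ to the $n$th Euler polynomial, or to the $n$th Bernoulli polynomial, preserve $\mathcal M$. Their symbols are $2/(e^s+1)$ and $s/(e^s-1)$. Condition (c) is immediate for the first. For the second it reduces to
$$2\tau(\cosh\sigma-\cos\tau)\ge(\sigma^2+\tau^2)\sin\tau,$$
which follows from $2(\cosh\sigma-1)\ge\sigma^2$ and $2(1-\cos\tau)\ge\tau\sin\tau$.

The next theorem proves the "if" direction of the conjecture in full.

**Theorem 2.** *Let $(\alpha_k)$ have infinitely many nonzero terms, at least one of them positive. The following are equivalent.*

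(a) *$(\alpha_k)$ is a discrete multiplier sequence.*

(b) *$(\alpha_k)$ is a multiplier sequence and $0\le\alpha_1\le\alpha_2\le\cdots$.*

(c) *$\sum_k\alpha_kz^k/k!=Cz^le^{\rho z}\prod_j(1+t_jz)$, where $C>0$, $l\in\mathbb Z_{\ge0}$, $t_j\ge0$, $\sum t_j<\infty$ and $\rho\ge1$.*

The "only if" direction of the conjecture fails for finite support.

**Theorem 3.** *Let $\alpha_l,\alpha_{l+1},\alpha_{l+2}$ be positive, let all other terms vanish, and put $\gamma_k=\alpha_k/k!$. Then $(\alpha_k)$ is a discrete multiplier sequence if and only if*
$$\gamma_{l+1}\ge2\gamma_l\qquad\text{and}\qquad\gamma_{l+1}^2\ge4\gamma_l\gamma_{l+2}.$$
*In particular, $(1,2,2,0,0,\dots)$ is a counterexample to the conjecture as stated.*

Finitely supported sequences with four or more nonzero terms are not classified here.

## 2. Interlacing

For real polynomials $F$ and $G$, write $F\ll G$ if $F$ is nonzero and real-rooted and $\operatorname{Im}(G/F)\ge0$ in the upper half-plane. We use the following standard facts, which come from partial fractions and the open mapping theorem (see [8, §6.3]).

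* **(P1)** For fixed nonzero real-rooted $F$, the set $\{G:F\ll G\}$ is a convex cone containing $xF$ and $\pm F$. If $F$ has simple zeros $r_i$, the members of this cone of degree at most $\deg F$ are the polynomials $cF-\sum c_iF/(x-r_i)$ with $c\in\mathbb R$ and $c_i\ge0$.
* **(P2)** If $F\ll G$ and $G\neq0$, then $G$ is real-rooted and $G\ll-F$.
* **(P3)** Let $F$ and $G$ be real-rooted with positive leading coefficients, and let $\deg G-\deg F\in\{0,1\}$. Then $F\ll G$ if and only if their zeros weakly alternate, ending on the right with a zero of $G$.

By (P3), a nonzero real-rooted $p$ lies in $\mathcal M$ if and only if $p\ll Sp$. The next lemma is implicit in [2].

**Lemma 4.** *If $p\in\mathcal M$ is nonconstant, then $\Delta p\ll p$, $\nabla p\ll p$ and $\nabla p\in\mathcal M$. If also $p\in\mathcal M^+$, then $\nabla p\in\mathcal M^+$ and $x\Delta p\ll p$.*

*Proof.* Assume $p$ is monic, with zeros $r_1<\dots<r_n$. From $p\ll Sp$ we get $p\ll-\Delta p$. Hence $\Delta p\ll p$ and $\Delta p\ll p-\Delta p=Sp$. So the $i$th zero of $\Delta p$ lies in $[r_i+1,r_{i+1}]$, and the $i$th zero of $\nabla p$ lies in $[r_i,r_{i+1}-1]$. The claims now follow from (P3). ∎

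The following device is adapted from the method of Lamprecht [5] and Leake–Ryder [6].

**Lemma 5.** *Let $T$ be an injective linear operator on $\mathbb R[x]$. Let $p\in\mathcal M$ have zeros $r_1,\dots,r_n$, with $n\ge1$, and put $p_i=p/(x-r_i)$. Suppose that $Tp_i\ll T(xp_i)$ for all $i$. Then $Tp$ is real-rooted, and for $\deg h\le n$,*
$$p\ll h\ \Rightarrow\ Tp\ll Th,\qquad\qquad h\ll p\ \Rightarrow\ Th\ll Tp.$$

*Proof.* By (P1), $Tp_i\ll T(xp_i)-r_iTp_i=Tp$. By (P2), $Tp$ is real-rooted and $Tp\ll-Tp_i$. If $p\ll h$, write $h=cp-\sum c_ip_i$ with $c_i\ge0$. Then (P1) gives $Tp\ll Th$. The second implication follows from the first by (P2). ∎

## 3. Proof of Theorem 1

Clearly (a) implies (b). We prove (b)⇒(d)⇒(e)⇒(a), and then (c)⇔(d). Since $\Delta=1-e^{-\partial}$, we can write $\phi_j(\partial)=f_j(\Delta)$, where
$$f_j(t)=\phi_j(-\log(1-t))=\sum_l f_{jl}t^l .$$

### 3.1. (b) implies (d)

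Let $k_j$ be the order of vanishing of $f_j$ at $0$, with $k_j=\infty$ if $f_j=0$. Put $k=k_m$ and $d=\max_j(j-k_j)$. The polynomial
$$G_n(x,a)=\sum_{j=0}^m(x+a)^jf_j(\Delta)(x)_n$$
is a translate of $T[(x-a)_n]$. So it lies in $\mathcal M$ for every real $a$.

**Step 1: $d=m-k$.** The total degree of $G_n$ in $(x,a)$ is at most $n+d$. The coefficient of $x^{n+d}$ is
$$L(n)=\sum_{j:\,j-k_j=d}f_{jk_j}\,(n)_{k_j}.$$
The $k_j$ in this sum are distinct, so $L(n)\neq0$ for large $n$. Fix such an $n\ge k$.

The $n+d$ zeros $x_i(a)$ of $G_n(\cdot,a)$ are $O(|a|)$ as $a\to\infty$, and they have convergent Puiseux expansions $\sum_\omega c_\omega a^\omega$ there. We use Rellich's classical argument. Every branch is real for large real $a$ of either sign, so both $c_\omega$ and $c_\omega e^{i\pi\omega}$ are real. Thus only integer exponents occur, and
$$x_i(a)=\lambda_ia+\kappa_i+o(1).$$

Suppose exactly $m'$ of the $\lambda_i$ are nonzero. Then $a^{-m'}G_n(x,a)$ tends to a nonzero polynomial of degree $n+d-m'$. But $a^{-m}G_n(x,a)$ tends to $f_m(\Delta)(x)_n$, which has degree $n-k$. Hence $m'=m$ and $d=m-k$.

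**Step 2: a formal scaling limit.** We use the scaling $x=n\xi$ from the proof of Theorem A in [2]. Fix $\theta\in[0,1)$ and put $Q_n(x)=G_n(x,-n\theta)$, with $n$ large. Since $\Delta^l(x)_n/(x)_n=(n)_l/(x)_l$, we have
$$R_n(\xi):=\frac{Q_n(n\xi)}{n^m\,(n\xi)_n}=\sum_{j=0}^m n^{j-m}(\xi-\theta)^j\sum_l f_{jl}\prod_{i=0}^{l-1}\frac{1-i/n}{\xi-i/n}.$$

Expand at $\xi=\infty$. Each coefficient involves only finitely many pairs $(j,l)$, independently of $n$. So $R_n$ converges coefficientwise to the formal Laurent series
$$R(\xi)=(\xi-\theta)^mf_m(1/\xi).$$
All these series lie in $\xi^d\,\mathbb R[[1/\xi]]$. By Step 1, the coefficient of $\xi^d$ in $R$ is nonzero. Therefore the logarithmic derivatives also converge coefficientwise:
$$\frac{R_n'}{R_n}=\sum_{l\ge0}M_{n,l}\,\xi^{-l-1},\qquad \frac{R'}{R}=\sum_{l\ge0}M_l\,\xi^{-l-1},\qquad M_{n,l}\to M_l.$$
Here
$$M_{n,l}=\sum_{Q_n(r)=0}(r/n)^l-\sum_{i=0}^{n-1}(i/n)^l .$$

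**Step 3: a positive measure.** Since $Q_n\in\mathcal M$, the intervals $[r/n,(r+1)/n]$ with $Q_n(r)=0$ have disjoint interiors. Let $U_n$ be their union, and set
$$d\nu_n=n\,(\mathbf 1_{U_n}-\mathbf 1_{[0,1]})\,du,\qquad d\mu_n=u(u-1)\,d\nu_n .$$
The density of $\nu_n$ is nonpositive on $[0,1]$ and nonnegative elsewhere. Hence $\mu_n\ge0$. Integrating over each interval of length $1/n$ gives
$$\int u^l\,d\nu_n=\sum_{i=0}^l\binom li\frac{M_{n,l-i}}{(i+1)n^i}\longrightarrow M_l .$$

In particular, the total masses of the $\mu_n$ are bounded. One of the intervals forming $U_n$, if it is at distance $K>0$ from $[0,1]$, has $\mu_n$-mass at least $K^2$. So all $\mu_n$ are supported in one compact interval. They therefore converge weakly to a positive, compactly supported measure $\mu^\theta$ with
$$\int u^l\,d\mu^\theta=M_{l+2}-M_{l+1}\qquad(l\ge0).\tag{3}$$

**Step 4: $m=0$.** By the formula for $R$, the number $M_l-m\theta^l$ does not depend on $\theta$. Compactly supported signed measures are determined by their moments, so (3) gives
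$$\mu^\theta=\mu^0-m\,\theta(1-\theta)\,\delta_\theta .$$
If $m\ge1$, positivity of $\mu^\theta$ forces the finite measure $\mu^0$ to have an atom at every $\theta\in(0,1)$. This is impossible, so $m=0$.

**Step 5: the representation.** Take $\theta=0$ and $\mu=\mu^0$. Write $f_0=Ct^kg$ with $g(0)=1$. With $t=1/\xi$ we have $R'/R=-kt-t^2g'(t)/g(t)$. Hence
$$-g'/g=\sum_{l\ge0}M_{l+1}t^l.$$
Multiplying by $1-t$ and using (3) gives (2), with $c=M_1$.

It remains to show that $\mu$ is admissible. On $\mathbb R\setminus[0,1]$, the measures $\nu_n$ converge vaguely to $\mu/(u(u-1))$. Each compact subset of $\mathbb R\setminus[0,1]$ contains a bounded number of the points $r/n$, because the masses of the $\mu_n$ are bounded. Each such point contributes to $\nu_n$ a unit mass spread over an interval of length $1/n$. Thus $\mu/(u(u-1))$ is, on $\mathbb R\setminus[0,1]$, also the vague limit of the counting measures of these points. It is therefore a locally finite sum of unit point masses. This proves (d).

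### 3.2. (d) implies (e)

The map $(c,\mu)\mapsto g_{c,\mu}$ turns sums into products. Each coefficient of $g_{c,\mu}$ is a polynomial in $c$ and the moments of $\mu$. Also $g_{c,0}(\Delta)=(1-\Delta)^c=e^{-c\partial}$ is a translation. For $g=(1-ut)^{-\gamma}$ we compute
$$-(1-t)\frac{g'}{g}=-\gamma u+\gamma u(1-u)\frac t{1-ut}.\tag{4}$$

An admissible measure is a limit, in all moments, of finite sums of measures $\gamma u(1-u)\delta_u$ of two kinds:

* $0<u<1$ and $\gamma>0$;
* $u\notin[0,1]$ and $\gamma=-1$.

Now $1-u\Delta=(1-u)\bigl(1+\frac u{1-u}S\bigr)$. So, up to constants and translations, the two kinds correspond to $(1+\lambda S)^{-\gamma}$ and $1-\lambda S$ with $\lambda>0$. Since also $\Delta=1-S$, this proves (e).

### 3.3. (e) implies (a)

The operators $1-\lambda S$ preserve $\mathcal M$ by Theorem A. By closedness, it remains to show that $W_\gamma=(1-u\Delta)^{-\gamma}$ preserves $\mathcal M$ for $0<u<1$ and $\gamma>0$. These operators preserve degrees. Fix $u$ and use induction on the degree $n$, for all $\gamma>0$ simultaneously. The case $n=0$ is trivial.

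Let $q\in\mathcal M$ have degree $n-1$. By induction, $A=W_\gamma q$ and then $B=W_1A$ lie in $\mathcal M$. We have the general identity $\phi(\partial)(xq)=x\phi(\partial)q+\phi'(\partial)q$. If $\phi(s)=g(t)$ with $t=1-e^{-s}$, then $\phi'(s)=(1-t)g'(t)$. So (4) gives
$$W_\gamma(xq)=(x+\gamma u)A-\gamma u(1-u)\,\Delta B .$$

We claim that $A\ll-\Delta B$. This is clear if $B$ is constant. Otherwise Lemma 4 gives $\Delta B\ll B$, hence $\Delta B\ll B-u\Delta B=A$, and (P2) applies. By (P1) we conclude that $W_\gamma q\ll W_\gamma(xq)$.

Now let $p\in\mathcal M$ have degree $n$. We have just verified the hypothesis of Lemma 5 for $T=W_\gamma$. From $p\ll Sp$ we obtain
$$W_\gamma p\ll W_\gamma Sp=SW_\gamma p.$$
Hence $W_\gamma p\in\mathcal M$.

### 3.4. (c) is equivalent to (d)

The map $t=1-e^{-s}$ sends the strip $|\operatorname{Im}s|<\pi$ conformally onto $\Omega=\mathbb C\setminus[1,\infty)$. It sends the upper half of the strip onto the upper half-plane. Write $f_0=Ct^kg$ with $g(0)=1$, and put $h=-(1-t)f_0'/f_0$. Wherever $\phi_0$ is holomorphic and nonzero,
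$$\frac{\partial}{\partial\tau}\log|\phi_0(\sigma+i\tau)|=\operatorname{Im}h(t).\tag{5}$$
Equation (2) is equivalent to
$$-h(1/\xi)=k\xi-k-c+\int\frac{d\mu(u)}{u-\xi}.\tag{6}$$
In (2), an atom of mass $Nu(u-1)$ at $u\notin[0,1]$ corresponds to a simple pole of $g'/g$ at $1/u$ with residue $N$.

Assume (d). Then (2) extends $g'/g$ to a meromorphic function on $\Omega$ whose poles are real and simple, with positive integer residues. Since $\Omega$ is simply connected, $g$ extends holomorphically to $\Omega$, with only real zeros. By (6), $\operatorname{Im}h\ge0$ in the upper half-plane. Now (5) gives (c).

Assume (c). A zero of $\phi_0$ in the open upper half of the strip would force $\phi_0$ to vanish on the vertical segment between that zero and the real axis. So there is no such zero. By (5) and symmetry about the real axis, $-h(1/\xi)$ is holomorphic with nonnegative imaginary part for $\operatorname{Im}\xi>0$. It is meromorphic off $[0,1]$, is real on $\mathbb R\setminus[0,1]$ away from its poles, and equals $k\xi+O(1)$ near $\infty$.

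The Nevanlinna representation and Stieltjes inversion now give (6) with a finite, positive, compactly supported $\mu$. Outside $[0,1]$, this measure is carried by the poles. The residues of $g'/g$ are positive integers, so $\mu$ is admissible. This proves (d) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Put $X=xS$. Then $X(x)_n=(x)_{n+1}$ and $\nabla(x)_n=n(x)_{n-1}$. Also
$$\nabla X-X\nabla=1,\qquad X\nabla=x\Delta,\qquad x=X+X\nabla .$$
For a power series $\psi=\sum\psi_kz^k$, define
$$T_\psi=\sum_k\psi_kX^k\nabla^k .$$
Then $T_\psi(x)_n=\alpha_n(x)_n$, where $\alpha_n=\sum_k\psi_k\,(n)_k$. Equivalently,
$$\sum_n\alpha_nz^n/n!=e^z\psi(z).$$
Being diagonal, $T_\psi$ commutes with $x\Delta$. We need three more identities:
$$T_{z\psi}=XT_\psi\nabla,\tag{7}$$
$$\nabla T_\psi=(T_\psi+T_{\psi'})\nabla,\tag{8}$$
$$T_\psi(xq)=xT_\psi q+XT_{\psi'}q.\tag{9}$$
Identity (7) is immediate. Identity (8) follows from $\nabla X^k=X^k\nabla+kX^{k-1}$. For (9), the relation $\nabla^kX=X\nabla^k+k\nabla^{k-1}$ gives $T_\psi X=XT_\psi+XT_{\psi'}$. Now use $x=X+X\nabla$ and the fact that $T_\psi$ commutes with $X\nabla$.

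Let $\Psi$ be the set of finite products $\prod_j(1+t_jz)$ with all $t_j>0$, including the empty product. For $\psi\in\Psi$ all $\alpha_n$ are positive, so $T_\psi$ preserves degrees and signs of leading coefficients.

The following statement is stronger than preservation of $\mathcal M^+$. The extra information is what allows an induction on the degree.

**Proposition 6.** *Let $\psi\in\Psi$ and let $p\in\mathcal M^+$ have degree $n\ge1$. Then $T_\psi p$ and $T_\psi\nabla p$ are real-rooted. Their zeros $a_1\le\dots\le a_n$ and $v_1\le\dots\le v_{n-1}$ satisfy*
$$a_1\ge0,\qquad a_i\le v_i\le a_{i+1}-1\quad(1\le i<n).\tag{10}$$
*In particular, $T_\psi p\in\mathcal M^+$.*

*Proof.* We may take all input polynomials to have positive leading coefficient. We use induction on $n$, for all $\psi\in\Psi$ simultaneously. For $n=1$ we have $T_\psi(x-r)=(1+\psi'(0))x-r$, and the claim holds. Assume it in degree $n$.

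**Step 1.** *For all $\psi\in\Psi$ and all $q\in\mathcal M^+$ of degree $n$,*
$$T_\psi q\ll T_{\psi'}q\qquad\text{and}\qquad T_\psi q\ll XT_{\psi'}q.\tag{11}$$

We have $\psi'=\sum_jt_j\,\psi/(1+t_jz)$. By (P1), it suffices to prove (11) with $\psi'$ replaced by $\chi$, where $\psi=(1+tz)\chi$, $\chi\in\Psi$ and $t>0$.

Put $A=T_\chi q$ and $V=T_\chi\nabla q$. By induction, their zeros $a_i$ and $v_i$ satisfy (10). By (7),
$$B:=T_\psi q=A+tXV.$$
Set $v_0=-1$. The zeros of $XV$ are $v_0+1,\dots,v_{n-1}+1$, so (10) and (P3) give $XV\ll A$. By (P1), $XV\ll B$. By (P2) and (P1), $B\ll B-tXV=A$. Hence the zeros $b_1\le\dots\le b_n$ of $B$ satisfy
$$v_{i-1}+1\le b_i\le a_i .$$
Since $a_i\le v_i$, we obtain
$$0\le b_1,\qquad b_i\le a_i\quad(i\le n),\qquad a_i+1\le b_{i+1}\quad(i<n).$$
The zeros of $XA$ are $0,a_1+1,\dots,a_n+1$. So (P3) gives both $B\ll A$ and $B\ll XA$. This proves (11).

**Step 2.** Let $p\in\mathcal M^+$ have degree $n+1$. Now put $A=T_\psi p$ and $V=T_\psi\nabla p$.

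By (9), (11) and (P1), we have $T_\psi q\ll T_\psi(xq)$ for every $q\in\mathcal M^+$ of degree $n$. So Lemma 5 applies to $p$, and $A$ is real-rooted. Lemma 4 gives $\nabla p\ll p$ and $x\Delta p\ll p$. Since $T_\psi$ commutes with $x\Delta$, Lemma 5 yields
$$V\ll A,\qquad x\Delta A\ll A.\tag{12}$$
Let $a_1\le\dots\le a_{n+1}$ and $v_1\le\dots\le v_n$ be the zeros of $A$ and $V$. The first relation in (12) gives $a_i\le v_i$.

By Lemma 4, $\nabla p$ lies in $\mathcal M^+$, and it has degree $n$. So $v_1\ge0$ by induction. Moreover, (8) and (11) give
$$V\ll V+T_{\psi'}\nabla p=\nabla A.$$
Thus $\nabla A$ has real zeros $d_1\le\dots\le d_n$, and $v_i\le d_i$.

The zeros of $x\Delta A=X\nabla A$, in increasing order, are $0,d_1+1,\dots,d_n+1$. The second relation in (12) therefore gives $a_1\ge0$ and $d_i+1\le a_{i+1}$. Altogether,
$$a_i\le v_i\le d_i\le a_{i+1}-1,$$
which proves (10) in degree $n+1$. ∎

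*Proof of Theorem 2.* The implication (a)⇒(b) is Theorem B.

The implication (b)⇒(c) is known (Craven and Csordas [3]), and we recall the argument. Under (b), there is an $\varepsilon>0$ with $\alpha_k\ge\varepsilon$ for all large $k$. By the Pólya–Schur theorem [7], the function $\Phi(z)=\sum\alpha_kz^k/k!$ then has the form in (c) with some $\rho\ge0$. Thus $\log\Phi(x)=\rho x+o(x)$ as $x\to+\infty$. On the positive axis, $\Phi(x)$ is at least $\varepsilon e^x$ minus a polynomial. Hence $\rho\ge1$.

Finally, assume (c), and put $\psi=e^{-z}\Phi$. The diagonal operator of $(\alpha_k)$ is $T_\psi$. The function $\psi$ is the locally uniform limit of the polynomials
$$C\Bigl(z+\frac1N\Bigr)^l\Bigl(1+\frac{(\rho-1)z}{N}\Bigr)^N\prod_{j\le N}(1+t_jz).$$
Since $\rho\ge1$, these are positive multiples of members of $\Psi$. By Proposition 6 and closedness, $T_\psi$ preserves $\mathcal M^+$. ∎

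## 5. Proof of Theorem 3

Let $T$ be the diagonal operator of $(\alpha_k)$. Let $p\in\mathcal M^+$ be nonzero, normalized to be positive on $(-\infty,0)$. By Lemma 4, $-\nabla p$ is either zero or again a polynomial of this kind. Put
$$q=(-\nabla)^lp,\qquad b_i=\bigl((-\nabla)^iq\bigr)(0)\ge0\quad(i=0,1,2).$$
Newton's formula $p=\sum_k(\nabla^kp)(0)\,(x)_k/k!$ gives
$$Tp=(-1)^l(x)_l\,\bigl[\gamma_lb_0-\gamma_{l+1}b_1y+\gamma_{l+2}b_2\,y(y-1)\bigr],\qquad y=x-l.$$

Unless it vanishes identically, the bracket has no zero with $y<0$. So $Tp\in\mathcal M^+$ if and only if the bracket lies in $\mathcal M$. A quadratic lies in $\mathcal M$ exactly when its discriminant is at least the square of its leading coefficient. Hence $Tp\in\mathcal M^+$ if and only if
$$4\gamma_l\gamma_{l+2}\,b_0b_2\le\gamma_{l+1}^2b_1^2+2\gamma_{l+1}\gamma_{l+2}\,b_1b_2.\tag{13}$$
(When $b_2=0$, both statements hold.)

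**Sufficiency.** If $b_0\le b_1$, then (13) follows from $\gamma_{l+1}\ge2\gamma_l$.

Suppose $b_0>b_1$. Then $q(0)=b_0>0$ and $q(1)=b_0-b_1>0$. The interval $(0,1)$ contains at most one zero of $q$, counted with multiplicity. So it contains none, and all zeros of $q$ exceed $1$.

We claim that $q(0)q(2)\le q(1)^2$. This is clear if $q(2)\le0$. If $q(2)>0$, then by the same reasoning every zero $r$ exceeds $2$, and the claim follows from $r(r-2)\le(r-1)^2$.

The claim is equivalent to $b_0b_2\le b_1^2$. So (13) follows from $\gamma_{l+1}^2\ge4\gamma_l\gamma_{l+2}$.

**Necessity.** Inequality (13) depends only on the values $p(0),\dots,p(l+2)$, through
$$b_i=\sum_j\binom{l+i}{j}(-1)^jp(j).$$
Let $0<w<1$ and $P\in\mathcal M^+$. For large $N$, the polynomial $P(x)\prod_{N\le j\le N/w}(1-x/j)$ lies in $\mathcal M^+$. As $N\to\infty$ it converges pointwise to $w^xP(x)$. So if $T$ preserves $\mathcal M^+$, then (13) also holds for $p=w^xP(x)$.

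First take $P=1$. Then $b_i=(1-w)^{l+i}$. Dividing (13) by $(1-w)^{2l+2}$ and letting $w\to1$ gives $\gamma_{l+1}^2\ge4\gamma_l\gamma_{l+2}$.

Next take $P=\prod_{j=0}^{l+1}(r+j-x)$ and let $r\downarrow0$. Then
$$(-1)^jP(j)/r\to j!\,(l+1-j)!\quad(0\le j\le l+1),\qquad(-1)^{l+2}P(l+2)\to(l+2)!.$$
Hence $b_2\to(l+2)!\,w^{l+2}>0$. For $i=0,1$ we have $b_i/r\to\beta_i(w)$, where $\beta_i$ is a polynomial with $\beta_i(0)=(l+1)!$. Dividing (13) by $r$ and passing to the limit gives
$$2\gamma_l\beta_0(w)\le\gamma_{l+1}\beta_1(w).$$
Letting $w\to0$ gives $\gamma_{l+1}\ge2\gamma_l$. ∎

## References

1. E. Benz, *Über lineare, verschiebungstreue Funktionaloperationen und die Nullstellen ganzer Funktionen*, Comment. Math. Helv. 7 (1934), 243–289.
2. P. Brändén, I. Krasikov, B. Shapiro, *Elements of Pólya–Schur theory in the finite difference setting*, Proc. Amer. Math. Soc. 144 (2016), 4831–4843; arXiv:1204.2963.
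3. T. Craven, G. Csordas, *Location of zeros. Part I: Real polynomials and entire functions*, Illinois J. Math. 27 (1983).
4. O. Katkova, M. Tyaglov, A. Vishnyakova, *Hermite–Poulain theorems for linear finite difference operators*, Constr. Approx. 52 (2020), 357–393; arXiv:1901.06398.
5. M. Lamprecht, *Suffridge's convolution theorem for polynomials and entire functions having only real zeros*, Adv. Math. 288 (2016).
6. J. Leake, N. Ryder, *Connecting the q-multiplicative convolution and the finite difference convolution*, Adv. Math. 374 (2020); arXiv:1712.02499.
7. G. Pólya, I. Schur, *Über zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen*, J. Reine Angew. Math. 144 (1914), 89–113.
8. Q. I. Rahman, G. Schmeisser, *Analytic Theory of Polynomials*, Oxford University Press, 2002.
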